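\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\title{Testing monotonicity with sharp constants at every H\"older smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the minimax separation rate, with its exact asymptotic constant, for testing that a signal in white noise is monotone against H\"older alternatives of any smoothness $s$. Departure from monotonicity is measured by the supremum distance or, if $s>1$, by the supremum of the derivative. For $s\le2$ the rates were known, and we identify the constants. For $s>2$ the usual rate cannot be attained: under a bound on the second derivative, which cannot be dropped, the two rates are $n^{-2/5}$ and $n^{-1/5}$ whatever $s$, with explicit constants and no logarithm. A single randomized test, of non-asymptotic level over all monotone functions, attains all these constants without knowledge of the class.
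\end{abstract}

\section{Introduction}

Consider the white noise model
\begin{equation}\label{model}
F_n(t)=\int_0^t f(x)\,\dd x+\eps W(t),\qquad t\in[0,1],\qquad \eps=\sigma/\sqrt n,
\end{equation}
in which $W$ is a standard Brownian motion, $\sigma>0$ is given and $f$ is unknown. Let $\cD$ be the set of all non-increasing functions from $[0,1]$ to $\R$. The problem is to test $H_0:f\in\cD$, with no smoothness assumed under $H_0$. We ask how far from $\cD$ a function of H\"older smoothness $s$ has to be in order to be detected, in terms of either
\[
\Delta_1(f)=\inf_{g\in\cD}\sup_{t\in[0,1]}|f(t)-g(t)|\qquad\text{or}\qquad\Delta_2(f)=\sup_{t\in[0,1]}f'(t).
\]

D\"umbgen and Spokoiny \cite{DS} obtain the exact constant for $\Delta_1$ when $s=1$, and the rate for $\Delta_2$ when $s=2$, with multiscale kernel statistics. In a regression model, Baraud, Huet and Laurent \cite{BHL} use local means to treat $\Delta_1$ for $s\le1$, and local slopes to treat $\Delta_2$ for $1<s\le2$. Akakpo, Balabdaoui and Durot \cite[Theorem 3.2 and Proposition 3.1]{ABD} prove that one test, built on local least concave majorants, has the optimal rates
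\begin{equation}\label{old}
(\log n/n)^{s/(1+2s)}\ \text{ for }\Delta_1,\ 0<s\le2,\qquad(\log n/n)^{(s-1)/(1+2s)}\ \text{ for }\Delta_2,\ 1<s\le2,
\end{equation}
up to multiplicative constants. Later, Chetverikov \cite{Ch} gave a rate-optimal adaptive test in more general regression models, and Li, Liu and Munk \cite{LLM} gave one with a low computational cost. Both stay within $s\le2$. Other criteria have been studied too. Juditsky and Nemirovski \cite{JN} consider $\mathbb L_p$-distances with $p<\infty$ and a smooth null hypothesis, and Golubev and Pouet \cite{GP} find precise detection thresholds for Haar coefficients. To our knowledge, the exact constants for $\Delta_1$ and $\Delta_2$ were unknown for every $s>1$, and so were the rates for $s>2$.

In this paper, we determine both the rate and the constant for all $s$, and we attain them with a single test. For $\Delta_1$ and $s\le2$, the constant turns out to be the one that Lepski and Tsybakov \cite{LT} found for the simple hypothesis $f=0$. For $\Delta_2$ and $s\le 2$, it is given by a distance to the \emph{smooth} monotone functions, although the level is guaranteed over all of $\cD$. For $s>2$, we show that \eqref{old} does not extend: the rates are $n^{-2/5}$ and $n^{-1/5}$, and the least favorable alternative is a parabola whose vertex is close to an endpoint of $[0,1]$.

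The test uses one part of the data to look for a violation of monotonicity and an independent part to confirm it. This principle goes back to Moran \cite{Mo} and Cox \cite{Cox}; see also Guo and Shah \cite{GS}. The two parts are created by adding and subtracting Gaussian noise, as in \cite{RY,LDWR}. We also use the familiar link between sharp constants and extremal problems \cite{Do,LT,DS}, and the separation of convex hypotheses by linear statistics (see \cite{GJN}).

Section \ref{secproc} defines the test and gives its level. Section \ref{secperf} states the upper and lower bounds, and Section \ref{secdisc} comments on the method and its scope. The proofs are gathered in Section \ref{secproofs}.

\section{Testing procedure}\label{secproc}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\mathbb L_2$, $\mathsf N$ for the standard Gaussian distribution function, and $z_\alpha=\mathsf N^{-1}(1-\alpha)$. Let $n\ge8$, $\alpha\in(0,1)$, $\alpha_n=\alpha/\log n$ and $\tau=(\log n)^{-1/4}$. Draw a standard Brownian motion $W'$ independent of $W$, and set
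\[
Y^+=F_n+\eps\tau W',\qquad Y^-=F_n-\eps\tau^{-1}W'.
\]
These Gaussian processes are uncorrelated, hence independent. Both follow model \eqref{model}, with respective noise levels $\eps_+=\eps\sqrt{1+\tau^2}\sim\eps$ and $\eps_-=\eps_+/\tau$. We combine two tests. The first selects with $Y^+$ and confirms with $Y^-$, and the second does the opposite.

\subsection{Selecting locations}

Let $m=\lceil\sqrt{\log\log n}\,\rceil$, and let $\cJ_n$ be the set of integers in $[8,n]$ of the form $\lceil(1+1/\log n)^k\rceil$, $k\in\mathbb N$. The following is done for each $J\in\cJ_n$. Divide $[0,1]$ into $J$ equal \emph{blocks}, and each block into $m$ equal \emph{cells}. With $N=mJ$, let
\[
X_i^\pm=N\{Y^\pm(i/N)-Y^\pm((i-1)/N)\},\quad 1\le i\le N,\qquad u=2\eps_+\sqrt{J\log n},
\]
and let $\hat\mu_k$ be the average of the $X_i^+$ over the cells of block $k$.

The blocks $3,\dots,J-2$ are called \emph{inner}. An inner block $k$ is \emph{steep} if $\hat\mu_{k-2}-\hat\mu_{k+2}>4u$, and \emph{flat} otherwise. Consider two cells $i<j$ that lie in inner blocks, possibly the same one. They form a \emph{flat pair} if both blocks are flat. They form a \emph{linked pair} if at least one of the blocks is steep and at most $m$ steep blocks lie strictly between them. Finally, a \emph{filter} is a vector $w=(w_p)_{|p|\le m}$ of integers from $[-m,m]$, and $Z_i^w=\sum_pw_pX_{i+p}^+$.

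We retain
\begin{itemize}
\item[(S0)] the first four blocks, the last four blocks, and the two blocks $k<k'$ that maximize $\hat\mu_{k'}-\hat\mu_k$.
\end{itemize}
Next, for every filter $w$, we mark
\begin{itemize}
\item[(S1)] the cell that maximizes $Z_i^w$ within the blocks $4,\dots,J-3$;
\item[(S2)] the two cells that maximize $Z_j^w-Z_i^w$ among flat pairs;
\item[(S3)] the two cells that maximize $Z_j^w-Z_i^w$ among linked pairs.
\end{itemize}
Ties are broken lexicographically, and a maximization over an empty set marks nothing. Whenever block $k$ contains a marked cell, we retain the blocks $k-2,\dots,k+2$. A cell is retained if its block is.

Let $Q$ be the number of triples $(J,i,j)$ such that $i<j$ are retained cells for $J$. As in \cite{BHL}, we compare local means: the first test rejects $H_0$ if, for one of these triples,
\begin{equation}\label{test1}
X_j^--X_i^->2\eps_-\sqrt{N\log(Q/\alpha_n)}.
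\end{equation}

\subsection{Selecting a direction}

Divide $[0,1]$ into $J_0=\lceil n^{1/5}(\log n)^{-3}\rceil$ equal intervals. Let $\tilde f$ be the projection estimator of $f$, computed from $Y^-$, on the space of functions that are polynomials of degree at most two on each interval. Put $e_n=\sigma n^{-2/5}(\log n)^{-1/2}$ and
\[
\cK=\Big\{K\in\mathbb L_2[0,1]:\ \int_0^1K=0\ \text{ and }\int_0^tK\le0\text{ for all }t\Big\}.
\]
Let $\hat K$ maximize $\langle K,\tilde f\rangle-e_n\|K\|_1-\|K\|^2/2$ over the closed convex cone $\cK$. By strong concavity, $\hat K$ exists, is unique and depends continuously on $\tilde f$. The second test rejects $H_0$ if
\begin{equation}\label{test2}
\int_0^1\hat K\,\dd Y^+>\eps_+z_{\alpha-\alpha_n}\|\hat K\|.
\end{equation}

We denote by $T_n$ the test that rejects when \eqref{test1} or \eqref{test2} occurs. Its definition involves only $n$, $\sigma$ and $\alpha$.

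\begin{theo}\label{thlevel}
For all $n\ge8$ and $f\in\cD$, we have $\P_f(T_n\text{ rejects})\le\alpha$.
\end{theo}

\section{Performance of the test}\label{secperf}

Fix $\beta\in(0,1-\alpha)$. For $s\in(0,1]$, let $\cF(s,R)$ consist of the functions on $[0,1]$ such that $|f(x)-f(y)|\le R|x-y|^s$ for all $x,y$. For $s>1$, let it consist of the differentiable functions with $f'\in\cF(s-1,R)$. For $s\le2$, these are the classes of \cite{ABD}. The uniform separation rate of a test $\Phi$ is
\[
\rho(\Phi,\cF,\Delta)=\inf\{\rho>0:\ \P_f(\Phi\text{ rejects})\ge1-\beta\text{ whenever }f\in\cF\text{ and }\Delta(f)\ge\rho\},
\]
with $\inf\emptyset=\infty$. Its infimum over all tests of level $\alpha$ on $\cD$, randomized or not, is denoted by $\rho_n^*(\cF,\Delta)$. Limits are taken as $n\to\infty$, all other parameters being fixed.

\subsection{Smoothness at most two}

Let $\cH_s$ be the class defined like $\cF(s,1)$, but on the whole real line. Set
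\begin{align*}
A_1(s)&=\inf\{\|f\|:\ f\in\cH_s,\ f(0)\ge1\},&&0<s\le2,\\
A_2(s)&=\inf\{\|f-g\|:\ f,g\in\cH_s,\ f'(0)\ge1,\ g'\le0\text{ on }\R\},&&1<s\le2.
\end{align*}
These numbers are positive and finite (Lemma \ref{lemA}). For $\ell\in\{1,2\}$, define
\begin{equation}\label{rho}
h_{n,\ell}=\left(\frac{2\sigma^2\log n}{(1+2s)A_\ell(s)^2R^2\,n}\right)^{1/(1+2s)},\qquad\rho_{n,\ell}=R\,h_{n,\ell}^{\,s+1-\ell}.
\end{equation}

\begin{theo}\label{thsmall}
Let $\ell\in\{1,2\}$, $s\in(\ell-1,2]$, $R>0$ and $\gamma>0$. Then
\[
\inf\{\P_f(T_n\text{ rejects}):\ f\in\cF(s,R),\ \Delta_\ell(f)\ge(1+\gamma)\rho_{n,\ell}\}\longrightarrow1.
\]
\end{theo}

The constant cannot be improved, even if the level is only required for smooth monotone functions.

\begin{prop}\label{propsmall}
Let $\ell,s,R$ be as above and $\gamma\in(0,1)$. If the tests $\Phi_n$ have level $\alpha$ on $\cD\cap\cF(s,R)$, then
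\[
\limsup_{n\to\infty}\ \inf\{\P_f(\Phi_n\text{ rejects}):\ f\in\cF(s,R),\ \Delta_\ell(f)\ge(1-\gamma)\rho_{n,\ell}\}\le\alpha.
\]
\end{prop}

Hence, in all the cases covered by Theorem 3.2 of \cite{ABD},
\begin{equation}\label{main1}
\rho(T_n,\cF(s,R),\Delta_\ell)\sim\rho_n^*(\cF(s,R),\Delta_\ell)\sim\rho_{n,\ell}.
\end{equation}
For $s\le1$, Lemma \ref{lemA} gives
\[
\rho_{n,1}=R^{1/(1+2s)}\left(\frac{(s+1)\sigma^2\log n}{2s^2n}\right)^{s/(1+2s)},
\]
which for $s=1$ is the result of \cite{DS}. For $s=2$, the same lemma gives $\rho_{n,2}=cR^{3/5}(\sigma^2\log n/n)^{1/5}$ with $0.9437<c<0.9441$.

\subsection{Smoothness larger than two}

For $s>2$ and $R,L>0$, let
\[
\cG(s,R,L)=\{f\in\cF(s,R):\ \|f''\|_\infty\le L\},\qquad b_n=\left(\frac{320\,(z_\alpha+z_\beta)^2\sigma^2}{9L^2n}\right)^{1/5}.
\]

\begin{theo}\label{thlarge}
Let $s>2$, $R,L>0$ and $\cG=\cG(s,R,L)$. Then
\[
\rho(T_n,\cG,\Delta_1)\sim\rho_n^*(\cG,\Delta_1)\sim Lb_n^2/4,\qquad
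\rho(T_n,\cG,\Delta_2)\sim\rho_n^*(\cG,\Delta_2)\sim Lb_n.
\]
\end{theo}

The lower bounds in this theorem are non-asymptotic. They also show that the restriction on $f''$ cannot be removed.

\begin{prop}\label{proplarge}
Let $s>2$, $R,L>0$ and $\cG=\cG(s,R,L)$. If $b_n\le2/3$, then $\rho_n^*(\cG,\Delta_1)\ge Lb_n^2/4$ and $\rho_n^*(\cG,\Delta_2)\ge Lb_n$. Moreover, $\rho_n^*(\cF(s,R),\Delta_\ell)=\infty$ for $\ell=1,2$ and every $n$.
\end{prop}

The proof uses only parabolas for which $|f|$, $|f'|$ and $|f''|$ are at most $L$. So Theorem \ref{thlarge} also holds, with $L=R$, for the H\"older ball in which $f$ and its derivatives of order less than $s$ are required to be bounded by $R$.

\section{Discussion}\label{secdisc}

\subsection{About the selection rules}

When $s\le2$, a critical alternative has a local signal-to-noise ratio of order $\sqrt{\log n}$. Once only a power of $\log n$ locations remain, a violation much smaller than the critical one can be confirmed. The selection step therefore only has to find \emph{some} violation. It has no effect on the level, so it may rely on smoothness that fails under $H_0$. This is why $A_2(s)$ involves only smooth monotone functions.

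For $\Delta_1$, a trough and a later peak may be far apart, which gives about $N^2$ candidate pairs. When $s>1$, the kernel associated with $A_1(s)$ may change sign, and it can then mistake a sharp decrease for a peak. Rule (S2) applies it only where the signal is flat. Elsewhere, rule (S3) relies on a non-negative kernel. This kernel is less efficient, but there are only $N^{1+o(1)}$ linked pairs, and Lemma \ref{lemA} shows that this saving outweighs the loss.

\subsection{Scope of the results}

For $s>2$, the separation rates are larger, by a power of $n$, than the rates at which $f$ and $f'$ can be estimated in supremum norm over $\cG$. There is no contradiction, since the level must also hold for monotone functions with a kink. The least favorable alternative violates monotonicity at the boundary. We do not study criteria restricted to an inner subinterval.

Unlike those of \cite{ABD}, our upper bounds are asymptotic, and we prove them only in the white noise model. The test $T_n$ is randomized and its set of filters grows very slowly. Its purpose is to show that all the constants can be attained at once, and we make no claim about its power for moderate $n$.

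\section{Proofs}\label{secproofs}

\subsection{Proof of Theorem \ref{thlevel}}

Let $f\in\cD$. Given $Y^+$, the left-hand side of \eqref{test1} is Gaussian, with non-positive mean and variance $2N\eps_-^2$. Each of the $Q$ inequalities thus has conditional probability at most $\alpha_n/Q$. For $K\in\cK$, the function $k(t)=-\int_0^tK$ is non-negative and vanishes at $0$ and $1$, so $\langle K,f\rangle=\int k\,\dd f\le0$. Given $Y^-$, the event \eqref{test2} therefore has probability at most $\alpha-\alpha_n$. \qed

\subsection{Two lemmas on the extremal problems}

Let $c_s=1$ for $s\le1$ and $c_s=2^{s-2}/s$ for $1<s\le2$. Every $f\in\cH_s$ satisfies
\begin{equation}\label{second}
|f(x+t)+f(x-t)-2f(x)|\le2c_s|t|^s.
\end{equation}
For $s>1$, this follows by integrating $|f'(x+y)-f'(x-y)|\le(2y)^{s-1}$ over $y\in[0,|t|]$. Set $\varphi(t)=(1-c_s|t|^s)_+$, so that
\begin{equation}\label{normphi}
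\|\varphi\|^2=c_s^{-1/s}\,\frac{4s^2}{(s+1)(2s+1)}.
\end{equation}

\begin{lemm}\label{lemA}
The numbers $A_\ell(s)$ are positive and finite. For all $s\in(0,2]$,
\[
\|\varphi\|\le A_1(s)\le\sqrt2\,\|\varphi\|,
\]
and $A_1(s)=\|\varphi\|$ if $s\le1$. Moreover, $8/15\le A_2(2)^2<0.5343$.
\end{lemm}

\begin{proof}
If $f\in\cH_s$ and $f(0)\ge1$, then $\langle\varphi,f\rangle\ge\|\varphi\|^2$ by \eqref{second}. Thus $A_1(s)\ge\|\varphi\|$, with equality for $s\le1$ because $\varphi\in\cH_s$ in that case.

For $s>1$, let $\psi$ be the even function with $\psi(0)=1$ and $\psi'(t)=-\min\{t,1/2,(5/2-t)_+\}$ for $t\ge0$. It vanishes outside $[-5/2,5/2]$, and $|\psi'(x)-\psi'(y)|\le\min(1,|x-y|)$, so $\psi\in\cH_s$. Integration gives $\|\psi\|^2=1741/960$. On the other hand, $s2^{2-s}\ge2$ on $[1,2]$ by log-concavity, so $c_s^{-1/s}\ge\sqrt2$. The fraction in \eqref{normphi} is at least $2/3$. Hence $2\|\varphi\|^2\ge4\sqrt2/3>1741/960\ge A_1(s)^2$.

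In the definition of $A_2(s)$ we have $(f-g)'(t)\ge1-|t|^{s-1}$, so $A_2(s)>0$. Taking $g=0$ and $f(t)=M\phi(t/M)$, with $\phi$ smooth and compactly supported, $\phi'(0)=1$ and $M$ large, shows that $A_2(s)<\infty$.

Finally, let $s=2$. On $[-2,2]$, put $K(t)=t-t|t|/2$ and $k(t)=-\int_{-2}^tK\ge0$. Any admissible pair satisfies $\langle K,f-g\rangle=\int k(f-g)'\ge\int kK'=\|K\|^2=8/15$, whence the lower bound. For the upper bound, put $a=\sqrt{2/3}$ and take $f,g$ odd, with $f'(0)=1$ and $g'(0)=0$. Let $(f'',g'')$ equal $(-1,0)$ on $(0,1+a)$, $(1,-1)$ on $(1+a,1+3a/2)$, and $(0,0)$ afterwards. Then $f=g$ beyond $1+3a/2$, and $\|f-g\|^2=4/15+59a/180<0.5343$.
\end{proof}

For an integer $r\ge1$, let $I_p=[(p-1/2)/r,(p+1/2)/r)$, and let $\cS_r$ be the span of the indicators of the $I_p$, $|p|\le r^2$. An element of $\cS_r$ is \emph{rational} if all its values are.

\begin{lemm}\label{lemK}
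Let $\ell\in\{1,2\}$, $s\in(\ell-1,2]$, $0<v<A_\ell(s)$, and let $\eta_r\ge0$ tend to $0$. The following holds for all sufficiently large $r$.

(i) If $\ell=2$, there are a rational $K\in\cS_r$ and $a_K>v\|K\|$ such that $\langle K,f-g\rangle\ge a_K$ whenever $f,g\in\cH_s$, $f'(0)\ge1-\eta_r$, and the mean of $g$ over $I_p$, $|p|\le r^2$, increases by at most $r^{-2}$ from one interval to the next.

(ii) If $\ell=1$, there are rational $K,G\in\cS_r$ and numbers $a_K,a_G$ with
\[
\int K\ge0,\qquad G\ge0,\qquad a_K>v\|K\|,\qquad v\|G\|/\sqrt2<a_G\le\int G,
\]
such that $\langle K,f\rangle\ge a_K$ and $\langle G,f\rangle\ge a_G$ whenever $f\in\cH_s$ and $f(0)\ge1-\eta_r$.
\end{lemm}

\begin{proof}
We construct $K$ in both cases at once, with $g=0$ if $\ell=1$. Let $\Pi_r$ be the orthogonal projection on $\cS_r$, and let $U_r$ be the convex set of all $\Pi_r(f-g)$ with $f,g$ as in the statement. We use two facts. First, $f-g$ differs by at most $2|t|^s$ from its Taylor polynomial at $0$, of degree $0$ if $s\le1$ and $1$ otherwise. Second, in case (i), the mean value theorem gives
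\begin{equation}\label{gprime}
g'\le r^{-1}+(2/r)^{s-1}\quad\text{on }[-r,r].
\end{equation}

We claim that the distance from $0$ to $U_r$ exceeds $v$ for large $r$. If not, there are $v'<A_\ell(s)$ and pairs $(f_r,g_r)$ with $\|\Pi_r(f_r-g_r)\|\le v'$ along a sequence $r\to\infty$. We may assume $g_r(0)=0$. By the first fact, applied on $[-1,1]$, the Taylor coefficients of $f_r-g_r$ at $0$ are bounded. In case (i), $f_r'(0)$ is bounded below and $g_r'(0)$ is bounded above, so both are bounded. By the Arzel\`a--Ascoli theorem, a subsequence of $(f_r,g_r)$ converges locally uniformly, together with the derivatives if $s>1$. The limit $(f,g)$ satisfies the constraints defining $A_\ell(s)$, thanks to \eqref{gprime}. Since $\Pi_r(f_r-g_r)\to f-g$ locally uniformly, $\|f-g\|\le v'$. This contradiction proves the claim.

Now fix a large $r$, and consider on $\cS_r$ the concave function $\Psi(K)=\inf_{x\in U_r}\langle K,x\rangle-v\|K\|$. It is positive at the point of smallest norm in the closure of $U_r$. By the two facts above, $\Psi$ is finite exactly on the cone defined by
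\[
\textstyle\int K\ge0,\text{ and }\int tK(t)\,\dd t=0\text{ if }s>1\quad(\ell=1),\qquad\quad\int K=0,\ \int tK(t)\,\dd t\ge0\quad(\ell=2).
\]
By concavity, $\Psi$ is positive somewhere in the relative interior of this cone, where it is continuous. The constraints have rational coefficients, so rational points are dense there. This provides $K$, and we take $a_K=\inf_{x\in U_r}\langle K,x\rangle$.

To construct $G$, choose even, non-negative, rational $G_r\in\cS_r$ with uniformly bounded supports and $\|G_r-\varphi\|\to0$. By \eqref{second}, we may take $a_{G_r}=\int G_r(t)(1-\eta_r-c_s|t|^s)\,\dd t\le\int G_r$. Then $a_{G_r}/\|G_r\|\to\|\varphi\|$, which exceeds $v/\sqrt2$ by Lemma \ref{lemA}.
\end{proof}

\subsection{Proof of Theorem \ref{thsmall}}

All the limits below are uniform over the alternatives considered.

\subsubsection*{Change of units}

Define $\lambda>1$ by $\lambda^{s+1-\ell}=1+\gamma$. Put $v_0=\lambda^{-s-1/2}A_\ell(s)$ and fix $v\in(v_0,A_\ell(s))$. Fix an integer $r$, independent of $n$ and $f$, that will be specified through Lemma \ref{lemK}. Let $J$ be the smallest element of $\cJ_n$ such that $h:=r/(mJ)\le\lambda h_{n,\ell}$. Then $h\sim\lambda h_{n,\ell}$ and $\log N\sim(\log n)/(1+2s)$.

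Replace $f$ by $t\mapsto f(ht)/(Rh^s)$, and divide $X_i^+$, $\hat\mu_k$ and $u$ by $Rh^s$, keeping the same notation. This does not alter the selection. Now $\Delta_\ell(f)\ge1$ on $[0,1/h]$, and $f$ extends to an element of $\cH_s$ (by constants if $s\le1$, linearly otherwise). The cells have length $1/r$. Let $t_i$ be the center of cell $i$, and let $\theta_i$ and $\mu_k$ be the means of $f$ over cell $i$ and block $k$. Then $X_i^+=\theta_i+\xi_i$, where the $\xi_i$ are independent centered Gaussian variables with variance $r\delta^2$, and $\delta=\eps_+/(Rh^{s+1/2})$. By \eqref{rho},
\begin{equation}\label{delta}
\delta\sqrt{2\log N}\to v_0,\qquad u=2\delta\sqrt{r(\log n)/m}\asymp m^{-1/2}\to0.
\end{equation}

\subsubsection*{Reduction to the selection step}

Consider the event
\[
E=\{\theta_j-\theta_i\le u\text{ for all retained cells }i<j\},
\]
which depends only on $Y^+$. For large $n$, there are $(2m+1)^{2m+1}\le\log n$ filters, and $|\cJ_n|=O(\log^2n)$. So $Q$ is bounded by a fixed power of $\log n$. In the original units, the ratio of $u$ to the threshold in \eqref{test1} is
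\[
\tau\sqrt{\frac{\log n}{m\log(Q/\alpha_n)}}\longrightarrow\infty,
\]
and this threshold exceeds the standard deviation of $X_j^--X_i^-$. Outside $E$, the conditional probability of rejection given $Y^+$ therefore tends to one. It is thus enough to show that $\P_f(E)\to0$.

\subsubsection*{Control of the noise}

Let $K\in\cS_r$ be a fixed non-zero rational function. For large $n$, a positive multiple of $(K(p/r))_{|p|\le m}$ is a filter. So the rules (S1)--(S3) are applied to
\[
r^{-1}\sum_pK(p/r)X_{i+p}^+=K[i]+\zeta_i,\qquad\text{where }K[i]=\langle K,f(t_i+\cdot)\rangle
\]
and $\zeta_i$ is a centered Gaussian variable with variance $\delta^2\|K\|^2$. Here $i$ ranges over the cells of the inner blocks. Each of the following has probability tending to one:
\begin{itemize}
\item[(N1)] $|\hat\mu_k-\mu_k|\le u$ for all blocks $k$;
\item[(N2)] $|\zeta_i|\le v\|K\|$ for all $i$, and $|\zeta_i|\le u$ for one or two prescribed non-random cells;
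\item[(N3)] if $K\ge0$, then $\zeta_j-\zeta_i\le\sqrt2\,v\|K\|$ for all linked pairs $(i,j)$.
\end{itemize}
Indeed, (N1) fails with probability at most $2J/n^2$. Property (N2) follows from \eqref{delta}, the union bound and $\delta=o(u)$.

For (N3), write $\xi=\bar\xi+\xi'$, where $\bar\xi$ replaces each coordinate by its block average. On (N1), the contribution of $\bar\xi$ to $\zeta_j-\zeta_i$ is at most $2u\|K\|_1=o(1)$. The vector $\xi'$ is independent of $(\hat\mu_k)$, hence of the set of linked pairs. Its contribution has variance at most $\mathrm{Var}(\zeta_j-\zeta_i)\le2\delta^2\|K\|^2$, because $K\ge0$. A given cell is linked to cells of at most $2m+3$ steep blocks, so there are at most $m(2m+3)N=N^{1+o(1)}$ linked pairs. Since $v>v_0$, a union bound conditional on $(\hat\mu_k)$ proves (N3).

We now assume (N1)--(N3) for the functions given by Lemma \ref{lemK}, the prescribed cells being $i_0$ and $j_0$ below. We show that $E$ then leads to a contradiction for large $n$.

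\subsubsection*{The criterion $\Delta_2$}

Put $\eta_r=(2/r)^{s-1}$, and choose $r$ such that $\eta_r\le1/2$ and Lemma \ref{lemK}(i) applies. Let cell $i_0$ contain a point where $f'\ge1$. Then $f'\ge1-\eta_r$ on this cell and on its neighbors.

If $i_0$ lies in the first or last four blocks, it is retained together with one of its neighbors. The mean of $f$ increases by at least $1/(2r)>u$ from the left one of these two cells to the right one, which contradicts $E$.

Otherwise, let $i$ be the cell marked by (S1) for $K$. By (N2), $K[i_0]-K[i]\le v\|K\|+u$. The cells $i+p$, $|p|\le r^2$, are retained, and $u\le r^{-2}$. On $E$, Lemma \ref{lemK}(i) therefore applies to $f(t_{i_0}+\cdot)$ and $f(t_i+\cdot)$, and gives $K[i_0]-K[i]\ge a_K$. This is impossible once $u<a_K-v\|K\|$. The theorem is proved for $\ell=2$.

\subsubsection*{The criterion $\Delta_1$}

If $s>1$, choose $C\ge1$, independent of $n$, such that $Ch_{n,1}^{s-1}\ge2h_{n,2}^{s-1}$. If $f'>C$ somewhere, then the original signal satisfies $\Delta_2\ge CRh^{s-1}\ge2\rho_{n,2}$ for large $n$, and the case $\ell=2$ gives the conclusion. So we may assume $f'\le C$.

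Put $\eta_r=r^{-s}$ if $s\le1$ and $\eta_r=C/r$ if $s>1$. Choose $r$ such that $\eta:=\eta_r\le1/8$ and Lemma \ref{lemK}(ii) applies. Then $f$ increases by at most $\eta$ over any distance up to $1/r$. By \eqref{second}, $|\theta_i-f(t_i)|\le\eta$ for all $i$.

The function $t\mapsto(\min_{x\le t}f(x)+\max_{y\ge t}f(y))/2$ on $[0,1/h]$ is non-increasing, and its supremum distance to $f$ is at most $\max_{x\le y}(f(y)-f(x))/2$. Since $\Delta_1(f)\ge1$, there are $x<y$ with $f(y)-f(x)\ge2$. Moving $x$ to the right and $y$ to the left, we find cells $i_0<j_0$ with
\[
f(t_{j_0})-f(t_{i_0})\ge2-2\eta.
\]
Take such a pair with $j_0-i_0$ minimal. Then
\begin{equation}\label{between}
f(t_{i_0})<f(t_i)<f(t_{i_0})+2\qquad\text{for }i_0<i<j_0.
\end{equation}
Let $c=(f(t_{i_0})+f(t_{j_0}))/2$. Lemma \ref{lemK}(ii), applied to $f(t_{j_0}+\cdot)-c$ and to $c-f(t_{i_0}+\cdot)$, gives
\begin{equation}\label{signal}
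K[j_0]\ge c\int K+a_K,\qquad K[i_0]\le c\int K-a_K,
\end{equation}
and the same inequalities for $G$. The four cases below cover all possible positions of $i_0$ and $j_0$.

\medskip\noindent\emph{Case 1: each of the two cells lies in the first four or the last four blocks.} Both are retained and $\theta_{j_0}-\theta_{i_0}\ge2-4\eta>u$, which contradicts $E$.

\medskip\noindent\emph{Case 2: one cell is not in an inner block, and the other is in one of the blocks $5,\dots,J-4$.} Suppose that $i_0$ lies in block $1$ or $2$; the other situation is symmetric, with $-G$ in place of $G$. Let $i$ be marked by (S1) for $G$. By (N2) and \eqref{signal}, for large $n$,
\[
G[i]\ge c\int G+a_G-v\|G\|-u\ge c\int G-(\sqrt2-1)a_G-u\ge(c-1/2)\int G.
\]
As $G\ge0$, some cell $j$ with $|j-i|\le r^2$ has $\theta_j\ge c-1/2$. This cell is retained and lies beyond block $2$. But $i_0$ is retained too, and $\theta_{i_0}\le c-1+2\eta\le c-3/4$. This contradicts $E$.

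\medskip\noindent\emph{Case 3: $(i_0,j_0)$ is a flat pair.} Let $(i,j)$ be marked by (S2) for $K$. By (N2) and \eqref{signal},
\begin{equation}\label{case3}
K[j]-K[i]\ge2(a_K-v\|K\|)-2u.
\end{equation}
Let $k$ be the block of $i$. It is flat, so $\mu_{k-2}-\mu_{k+2}\le6u$ by (N1). The blocks $k-2,\dots,k+2$ are retained. On $E$, all cell means in the blocks $k-1,k,k+1$ therefore lie in $[\mu_{k+2}-u,\mu_{k-2}+u]$, an interval of length at most $8u$. Hence $|K[i]-\theta_i\int K|\le8u\|K\|_1$, and likewise for $j$. Since $\int K\ge0$ and $\theta_j-\theta_i\le u$, we get $K[j]-K[i]\le17u\|K\|_1$. This contradicts \eqref{case3} for large $n$.

\medskip\noindent\emph{Case 4: both cells lie in inner blocks, at least one of which is steep.} We first show that $(i_0,j_0)$ is linked. The pair of blocks maximizing $\hat\mu_{k'}-\hat\mu_k$ is retained by (S0). So $E$ and (N1) imply
\begin{equation}\label{almost}
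\hat\mu_{k'}-\hat\mu_k\le3u\qquad\text{for all }k<k'.
\end{equation}
Let $B$ be the set of blocks strictly between those of $i_0$ and $j_0$. By \eqref{between} and (N1), the $\hat\mu_k$, $k\in B$, lie in an interval of length $2+2\eta+2u\le3$. Let $k_1<\dots<k_q$ be steep blocks, congruent modulo $5$, with $k_1-2$ and $k_q+2$ in $B$. Telescoping and using \eqref{almost},
\[
3\ge\hat\mu_{k_1-2}-\hat\mu_{k_q+2}\ge4uq-3u(q-1)\ge uq.
\]
Thus $B$ contains at most $15/u+4$ steep blocks. By \eqref{delta}, this is $O(\sqrt m)$, hence at most $m$ for large $n$. So $(i_0,j_0)$ is linked.

Let $(i,j)$ be marked by (S3) for $G$. By (N2), (N3) and \eqref{signal},
\[
G[j]-G[i]\ge2a_G-\sqrt2\,v\|G\|-2u,
\]
and the right-hand side has a positive limit. On $E$, however, $G\ge0$ gives
\[
G[j]-G[i]=r^{-1}\sum_pG(p/r)(\theta_{j+p}-\theta_{i+p})\le u\int G\longrightarrow0.
\]
This last contradiction completes the proof. \qed

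\subsection{Proof of Proposition \ref{propsmall}}

We use a mixture of disjoint perturbations, as in \cite{LT,DS}. For $\Delta_1$, two perturbations are placed independently. For $\Delta_2$, the function that is perturbed has a periodic derivative and need not be constant.

Fix $\eta>0$. We first construct, for large $M$, a non-increasing function $g$ on $\R$ and a function $\psi$ supported in $[-M,M]$ such that:
\begin{itemize}
\item $g$ and $g+\psi$ belong to $(1+\eta)\cH_s$, and $\|\psi\|\le(1+\eta)A_\ell(s)$;
\item if $\ell=1$, then $g=0$ and $\psi(0)\ge1$;
\item if $\ell=2$, then $g'$ has period $8M$ and $(g+\psi)'(0)\ge1$;
\item $\psi$, and also $\psi'$ if $s>1$, is bounded uniformly in $M$.
\end{itemize}
For $s\le1$, take $\psi=\varphi$. For $s>1$, let $(f_0,g_0)$ satisfy the constraints defining $A_\ell(s)$, with $g_0=0$ if $\ell=1$, and be such that $\psi_0=f_0-g_0$ has norm at most $(1+\eta)A_\ell(s)$. On each interval $[x-1,x+1]$, $\psi_0$ is within $2$ of its tangent at $x$. Since $\psi_0\in\mathbb L_2$, both $\psi_0$ and $\psi_0'$ are bounded. Let $\chi$ be a smooth function with values in $[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. Put $\chi_M=\chi(\cdot/M)$ and $\psi=\chi_M\psi_0$. Then
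\[
(g_0+\psi)'=(1-\chi_M)g_0'+\chi_Mf_0'+\chi_M'\psi_0.
\]
The increment of this function between $x$ and $y$ is bounded in absolute value by
\[
|x-y|^{s-1}+\|\psi_0'\|_\infty|\chi_M(x)-\chi_M(y)|+O(M^{-1})\min(1,|x-y|)\le\{1+O(M^{1-s})\}|x-y|^{s-1}.
\]
Define $g'$ by extending the restriction of $g_0'$ to $[-2M,2M]$ through successive reflections, and set $g(0)=0$. Then $g'\le0$, $g'$ has period $8M$, and $g\in\cH_s$. The last bound also holds for $(g+\psi)'$. Indeed, unless $x$ and $y$ both lie in $[-2M,2M]$, either $\psi'$ vanishes at both, or $|x-y|\ge M$ and so $|\psi'(x)-\psi'(y)|=O(M^{1-s})|x-y|^{s-1}$. This completes the construction.

Fix $\lambda\in(0,1)$, and set $h=\lambda h_{n,\ell}$, $q=\lfloor1/(24Mh)\rfloor$ and $\psi_k=\psi(\cdot-8Mk)$. The functions $\psi_1,\dots,\psi_{2q}$ have disjoint supports in $[0,1/h]$. Consider the alternatives
\[
g+\psi_k,\quad1\le k\le q\quad(\ell=2),\qquad\qquad\psi_{k'}-\psi_k,\quad1\le k\le q<k'\le2q\quad(\ell=1).
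\]
They satisfy $\Delta_\ell\ge1$ and belong to $(1+\eta)\cH_s$. For $\ell=2$, the latter follows from periodicity. For $\ell=1$, it holds for large $M$ because the two supports are at least $6M$ apart, while $\psi$ (or $\psi'$) is bounded uniformly in $M$. Fix such an $M$.

Apply the map $\phi\mapsto Rh^s\phi(\cdot/h)/(1+\eta)$. It sends $g$ into $\cD\cap\cF(s,R)$. It sends the alternatives to elements of $\cF(s,R)$ with $\Delta_\ell\ge\lambda^{s+1-\ell}\rho_{n,\ell}/(1+\eta)$. This is at least $(1-\gamma)\rho_{n,\ell}$ if $\eta$ and $1-\lambda$ are small.

Under the image of $g$, the likelihood ratio of the uniform mixture of the alternatives is $\Lambda$ if $\ell=2$, and a product of two independent copies of $\Lambda$ if $\ell=1$, where
\[
\Lambda=\frac1q\sum_{k=1}^q e^{\nu\Gamma_k-\nu^2/2},\qquad\nu=\frac{Rh^{s+1/2}\|\psi\|}{(1+\eta)\eps},
\]
and the $\Gamma_k$ are independent standard Gaussian variables. By \eqref{rho}, $\limsup\nu^2/(2\log q)\le\lambda^{1+2s}$. Choose $p\in(1,2]$ with $p\lambda^{1+2s}<1$. The inequality of von Bahr and Esseen \cite{vBE} states that $\E|\sum V_k|^p\le2\sum\E|V_k|^p$ for independent centered variables $V_k$. It yields
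\[
\E|\Lambda-1|^p\le4\big(q^{-1}e^{p\nu^2/2}\big)^{p-1}\longrightarrow0.
\]
In both cases the likelihood ratio tends to $1$ in $\mathbb L_1$. The average power of $\Phi_n$ over the alternatives is therefore at most $\alpha+o(1)$. \qed

\subsection{Proofs for smoothness larger than two}

Define on $[0,3/2]$
\[
k_0(t)=\frac t6\Big(t-\frac32\Big)^2,\qquad K_0(t)=-k_0'(t)=\frac18-\frac{(t-1)^2}2,
\]
and let both functions vanish elsewhere. Direct integration gives
\begin{equation}\label{kappa}
\int k_0(t)(1-t)\,\dd t=\|K_0\|^2=\frac9{320}=:\kappa^2.
\end{equation}
The definition of $b_n$ thus reads $\kappa Lb_n^{5/2}=\eps(z_\alpha+z_\beta)$.

\begin{proof}[Proof of Proposition \ref{proplarge}]
For $0<b<b_n$, let $f_b(t)=-L(t-b)^2/2$. This function belongs to $\cG$, with $\Delta_1(f_b)=Lb^2/4$ and $\Delta_2(f_b)=Lb$. The function $g_b(t)=f_b(\max(t,3b/2))$ belongs to $\cD$, and $f_b-g_b=Lb^2K_0(\cdot/b)$. By the Neyman--Pearson lemma, a test of level $\alpha$ at $g_b$ has power at $f_b$ at most
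\[
\mathsf N(\|f_b-g_b\|/\eps-z_\alpha)=\mathsf N(\kappa Lb^{5/2}/\eps-z_\alpha)<1-\beta.
\]
Letting $b\uparrow b_n$ proves the two lower bounds. For the last assertion, note that $\cG(s,R,L)\subset\cF(s,R)$ and let $L\to\infty$. Then $b_n\to0$, while $Lb_n^2$ and $Lb_n$ tend to infinity.
\end{proof}

For the upper bound, note that the second derivatives of the functions in $\cG(s,R,L)$ satisfy a common H\"older condition of order $\min(s-2,1)$. For $s\le3$, this is the definition. For $s>3$, the Taylor polynomial of $f''$ at $0$, of degree $\lceil s\rceil-3$, is bounded by $L+R$ on $[0,1]$. So its coefficients are uniformly bounded, and hence so is $f'''$.

\begin{lemm}\label{lemquad}
Let $f\in\cG(s,R,L)$, with $s>2$, satisfy $\Delta_1(f)\ge Lb^2/4$ or $\Delta_2(f)\ge Lb$. If $b$ is small enough, there is a non-zero $K\in\cK$, vanishing outside a set of measure $120b$, such that
\[
\langle K,f\rangle\ge(\kappa-o(1))Lb^{5/2}\|K\|,
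\]
where $o(1)$ tends to zero as $b\to0$, uniformly in $f$.
\end{lemm}

\begin{proof}
Replace $f$ by $f(b\,\cdot)/(Lb^2)$ on $[0,1/b]$. Then $|f''|\le1$, and $f''$ varies by $o(1)$ over intervals of bounded length. We need $K$ with $\langle K,f\rangle/\|K\|\ge\kappa-o(1)$.

Suppose that for some $t_0$ and some $d\in[1,80]$,
\begin{equation}\label{tent}
f'(t)\ge d^{-1}(1-|t-t_0|/d)-o(1)\qquad\text{for }t\in[0,1/b],\ |t-t_0|\le120.
\end{equation}
For small $b$, one of the two intervals of length $3d/2$ with endpoint $t_0$ lies in $[0,1/b]$. Let $k(t)=d\,k_0(|t-t_0|/d)$ on this interval and $k=0$ elsewhere, and take $K=-k'$. By \eqref{kappa}, $\|K\|=\kappa\sqrt d$ and $\langle K,f\rangle=\int kf'\ge d\kappa^2-o(1)$, as required. If $\Delta_2(f)\ge1$, then \eqref{tent} holds with $d=1$.

Now assume $\Delta_1(f)\ge1/4$. Let $[x,y]$ be a shortest interval with $f(y)-f(x)=1/2$, so that $f(x)\le f\le f(y)$ on $[x,y]$.

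Suppose first that $y-x\le40$. Let $P$ be the quadratic polynomial that equals $f$ at $x$ and $y$ and has $P''=f''(x)$. By Rolle's theorem, $f'-P'=o(1)$ within any bounded distance of $[x,y]$. Put $a=|P''|\le1$, and let $\vartheta$ be the maximum of $P'$ on $[x,y]$, attained at an endpoint $t_0$. Then
\[
1/2=\int_x^y(\vartheta-a|t-t_0|)\,\dd t,
\]
which implies $\vartheta\ge1/80$ and $a\le\vartheta^2$. Since $P'(t)\ge\vartheta-a|t-t_0|$ for all $t$, \eqref{tent} holds with $d=\max(1,1/\vartheta)$.

Suppose next that $y-x>40$. On $[x,x+40]$, the quadratic Taylor polynomial of $f$ at $x$ approximates $f$, and its derivative approximates $f'$, within $o(1)$. For small $b$, its oscillation on this interval is thus at most $1$. By Markov's inequality for polynomials, the derivative of a quadratic is at most four times its oscillation divided by the length of the interval. Hence $|f'|\le1/10+o(1)\le1/8$ on $[x,x+40]$, and likewise on $[y-40,y]$. For $K=\mathbf 1_{[y-1,y]}-\mathbf 1_{[x,x+1]}$, we obtain $\langle K,f\rangle\ge1/4$. Therefore $\langle K,f\rangle/\|K\|\ge1/\sqrt{32}>\kappa$.
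\end{proof}

\begin{proof}[Proof of Theorem \ref{thlarge}]
Uniformly over $\cG$, the bias of $\tilde f$ in supremum norm is $O(J_0^{-\min(s,3)})=o(e_n)$. The space on which we project has an orthonormal basis of rescaled Legendre polynomials, three on each interval, bounded by $\sqrt{5J_0}$. So with probability tending to one, the stochastic error in supremum norm is
\[
O\big(\eps_-\sqrt{J_0\log n}\big)=O\big(n^{-2/5}(\log n)^{-3/4}\big)=o(e_n).
\]
Thus the event $\Omega=\{\|\tilde f-f\|_\infty\le e_n\}$, which depends only on $Y^-$, has probability tending to one uniformly over $\cG$.

Fix $\lambda>1$ and put $b=\lambda b_n$. Let $f$ and $K$ be as in Lemma \ref{lemquad}. By the Cauchy--Schwarz inequality, $e_n\|K\|_1/\|K\|\le e_n\sqrt{120b}=o(\eps)$. The functional $D(K)=\langle K,\tilde f\rangle-e_n\|K\|_1$ is positively homogeneous. If it is positive somewhere on $\cK$, then $\hat K\ne0$ and $\hat K$ maximizes $D(\cdot)/\|\cdot\|$ over $\cK\setminus\{0\}$. On $\Omega$, for large $n$, it follows that
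\[
\frac{\langle\hat K,f\rangle}{\|\hat K\|}\ge\frac{D(\hat K)}{\|\hat K\|}\ge\frac{D(K)}{\|K\|}\ge\frac{\langle K,f\rangle-2e_n\|K\|_1}{\|K\|}\ge\{\lambda^{5/2}(z_\alpha+z_\beta)-o(1)\}\eps.
\]
Recall that $\eps_+\sim\eps$ and $\alpha_n\to0$. Conditioning on $Y^-$, we see that \eqref{test2} has probability at least
\[
\mathsf N\big(\lambda^{5/2}(z_\alpha+z_\beta)-z_\alpha\big)-o(1),
\]
which exceeds $1-\beta$ for large $n$. Hence $\rho(T_n,\cG,\Delta_1)\le\lambda^2Lb_n^2/4$ and $\rho(T_n,\cG,\Delta_2)\le\lambda Lb_n$ for large $n$. As $\lambda>1$ is arbitrary, Theorem \ref{thlevel} and Proposition \ref{proplarge} complete the proof.
\end{proof}

\end{document}
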